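\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\mathrm{conv}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{rem*}{Remark}

\title[A short proof of the transference principle for CNNs]
      {A short proof of the transference principle\\
       for convolutional and fully-connected networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Petersen and Voigtlaender showed that convolutional neural networks approximate a translation
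equivariant function at the same rate as fully-connected networks approximate its first coordinate.
We give a short proof of their theorem, with the same architectures and constants.
It rests on one observation: a rank-one piece of a weight matrix can be implemented with a single
filter, at the price of at most one extra weight.
This covers all layers at once and leaves no degenerate cases.
It also shows that the factor $2$ in their bound on the number of weights can be replaced by an
additive term depending only on the depth and the size of the underlying group.
As in the original result, convolutions are circular and there is no pooling.
\end{abstract}

\maketitle

\section{Introduction}

Much of the approximation theory of neural networks is formulated for
\emph{fully-connected neural networks} (FNNs), whereas image data are commonly processed by
\emph{convolutional neural networks} (CNNs).
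The transference principle of Petersen and Voigtlaender \cite[Theorem~4.1]{PV} links the two.
It turns an FNN approximating one coordinate of a translation equivariant function into a CNN
approximating the whole function, with the same depth and at most twice as many weights.
Together with an easier converse, it allows upper and lower bounds to be passed from one
architecture to the other.

In this note, we derive the principle from the inequality $s+t \le st+1$ for positive integers
$s$ and $t$.

\subsection{Our contribution}

We first describe the result for images, that is, for the group $(\Z/d\Z)^2$.
Precise definitions follow in Sections~\ref{sec:FNN} and~\ref{sec:CNN}.

\subsubsection*{The equivalence for images}
Write $F_0$ for the value of an image-valued function $F$ at the pixel $(0,0)$.

\begin{theorem}\label{thm:intro}
Let $F : (\R^{d\times d})^{C} \to \R^{d\times d}$ be measurable and equivariant under cyclic
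translations, and let $\Omega \subset (\R^{d\times d})^{C}$ be measurable and invariant under them.
Fix a measurable activation function, $p \in (0,\infty]$, and $\eps \ge 0$.
All errors are taken in $L^p(\Omega)$.
\begin{enumerate}
\item If an FNN with $L$ layers and $W$ weights approximates $F_0$ with error at most $\eps$,
      then a CNN with $L$ layers and at most $\min\{2W,\, W+d^2+L-1\}$ weights approximates $F$
      with error at most $d^{2/p}\eps$.
\item If a CNN with $L$ layers and $W$ weights approximates $F$ with error at most $\eps$,
      then an FNN with $L$ layers and at most $d^4W$ weights approximates $F_0$
      with error at most $\eps$.
\end{enumerate}
\end{theorem}

With the bound $2W$, this is the result of \cite{PV}.
It is a special case of Theorem~\ref{thm:main} and Remark~\ref{rem:converse} below,
which treat any finite group and also control the numbers of channels and filters.

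\subsubsection*{The proof idea}
Arrange the weights of a layer in a matrix $K$, with one row for each pair of an output and an
input channel, and one column for each spatial offset.
Implementing the layer with $k$ filters means writing $K$ as a sum of $k$ products of a column
vector (the coefficients) and a row vector (the filter).
If these vectors have $s \ge 1$ and $t \ge 1$ non-zero entries, then the FNN pays $st$ weights for
their product and the CNN pays $s+t \le st+1$.
It therefore suffices to cut $K$ into disjoint pieces of rank at most one,
and single rows or single columns will do.

\subsubsection*{What is simplified}
The proof in \cite{PV} has the following three components, none of which is needed here.
\begin{enumerate}
\item It has one construction and weight count for the first layer, based on a triply indexed
      selection map, and another for the later layers.
      We apply the same four-line argument, Lemma~\ref{lem:pieces}, to every layer.
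\item It has two further constructions for networks with a vanishing layer, one of which requires
      a sparsity estimate for the constant output of the network.
      For us, a vanishing layer is a matrix all of whose pieces are zero.
\item It computes one output coordinate and reaches the others through a proposition stating that
      all CNNs are equivariant.
      We read off all coordinates from the formula for a layer.
\end{enumerate}
The whole argument consists of the identity \eqref{eq:layer}, Lemma~\ref{lem:pieces},
and the three paragraphs proving Theorem~\ref{thm:main}.
No external result on neural networks is used.

\subsection{Related work}

The theorem and the network model are due to Petersen and Voigtlaender \cite{PV},
and so is the idea of replacing each neuron by a channel.
When no layer vanishes, cutting the first layer into rows yields exactly their network.
What we add is a shorter argument, together with the improved weight bound obtained by cutting
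into columns.
They point to Zhou \cite{Zhou} for an earlier use of convolutions to compute inner products.

Kumagai and Sannai \cite{KS} prove a conversion theorem for more general group actions,
including actions of infinite groups.
Their argument also starts with a separate construction for the first layer,
and their theorem does not bound the number of weights or filters.
Yarotsky \cite{Yar} and Ravanbakhsh \cite{Rav} obtain universality of shallow equivariant networks
by symmetrising FNNs, without rates.
The recovery of an equivariant map from one coordinate per orbit is studied in general in
\cite{STC}, and rates for other equivariant architectures are derived in \cite{SHLSD}.
Apart from \cite{PV}, we know of no proof of the statement with weight and filter counts.

The ingredients of our lemma are familiar from other settings.
Expanding kernels in a shared bank of filters, or into rank-one terms, is a standard way to
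compress CNNs \cite{JVZ,GLLCL}.
Cutting into columns amounts to writing a convolutional layer as shifts followed by a
$1\times1$ convolution; compare \cite{Wu}.
Charging $s+t$ for an $s\times t$ block of rank one is the usual way to count wires in circuits of
depth two, and goes back at least to Lupanov \cite{Lup}; see the survey \cite{JS}.

\subsection{Pooling}

We keep the model of \cite{PV}, so nothing is claimed about pooling or zero-padding.
In general, either operation breaks equivariance under the full group of cyclic translations.

\subsection*{Structure of the paper}

Section~\ref{sec:FNN} fixes the notation for FNNs.
Section~\ref{sec:CNN} defines CNNs and contains the lemma on rank-one pieces.
Section~\ref{sec:rates} proves the transference principle and its converse,
and compares the approximation rates.

\section{Fully-connected neural networks}\label{sec:FNN}

Throughout, $\Gr$ is a finite, not necessarily abelian, group with identity $1$,
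and $[n] := \{1,\dots,n\}$.
The \emph{support} of a vector or matrix $A$ is the set of positions of its non-zero entries,
and $\|A\|_0$ is the size of this set.
For an affine map $V(x) = Ax+b$, we put $\|V\|_0 := \|A\|_0+\|b\|_0$.

\begin{definition}
An \emph{FNN} of \emph{architecture} $(C_0|\Gr|,N_1,\dots,N_L)$ is a tuple $\Phi=(V_1,\dots,V_L)$
of affine maps $V_1 : \R^{[C_0]\times\Gr}\to\R^{N_1}$ and
$V_\ell : \R^{N_{\ell-1}}\to\R^{N_\ell}$ for $2\le\ell\le L$.
It has $W(\Phi) := \sum_{\ell}\|V_\ell\|_0$ \emph{weights} and
$C_0|\Gr|+N_1+\dots+N_L$ \emph{neurons}.
Its \emph{realisation} with activation function $\varrho:\R\to\R$, applied entrywise, is
\[
  R_\varrho(\Phi) := V_L\circ\varrho\circ V_{L-1}\circ\dots\circ\varrho\circ V_1 .
\]
\end{definition}

\section{Convolutional neural networks}\label{sec:CNN}

An element $x\in\R^{[C]\times\Gr}$ consists of $C$ \emph{channels} $x_i = (x_{i,g})_{g\in\Gr}$.
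For $u,a\in\R^{\Gr}$, set $a^*(h) := a(h^{-1})$ and
\begin{equation}\label{eq:convolution}
  (u*a)(g) := \sum_{z\in\Gr} u(z)\,a(z^{-1}g) = \sum_{h\in\Gr} a^*(h)\,u(gh),
\end{equation}
where the second form results from substituting $z=gh$.
The next definition is that of \cite[Section~3]{PV}, written in coordinates:
our $c_r(j,i)$ is the entry in position $(j,(r,i))$ of the matrix that combines the filtered
channels there.

\begin{definition}\label{def:CNN}
A map $T:\R^{[C]\times\Gr}\to\R^{[M]\times\Gr}$ is a \emph{convolutional layer with $k$ filters} if
\begin{equation}\label{eq:def}
  (Tx)_{j,g} = b_j+\sum_{r=1}^k\sum_{i=1}^C c_r(j,i)\,(x_i*a_r)(g)
\end{equation}
for some filters $a_r\in\R^{\Gr}$, coefficients $c_r\in\R^{[M]\times[C]}$, and bias $b\in\R^M$.
Its \emph{cost} $\|T\|_{\conv}$ is the minimum of
$\|b\|_0+\sum_{r=1}^k(\|c_r\|_0+\|a_r\|_0)$ over all such representations.

A \emph{CNN} with \emph{channel counts} $(C_0,\dots,C_L)$ and \emph{filter counts}
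$(k_1,\dots,k_L)$ is a tuple $\Psi=(T_1,\dots,T_L)$, where
$T_\ell:\R^{[C_{\ell-1}]\times\Gr}\to\R^{[C_\ell]\times\Gr}$ is a convolutional layer with
$k_\ell$ filters.
It has $W_{\conv}(\Psi):=\sum_\ell\|T_\ell\|_{\conv}$ \emph{weights}, and its \emph{realisation} is
$R_\varrho(\Psi):=T_L\circ\varrho\circ T_{L-1}\circ\dots\circ\varrho\circ T_1$.
\end{definition}

View $c_r$ as a column vector indexed by the pairs $(j,i)$.
Inserting \eqref{eq:convolution} into \eqref{eq:def} gives
\begin{equation}\label{eq:layer}
  (Tx)_{j,g} = b_j+\sum_{i=1}^C\sum_{h\in\Gr}K_{(j,i),h}\,x_{i,gh},
\end{equation}
where $K=\sum_{r=1}^k c_r(a_r^*)^{\top}$.
For \emph{any} matrix $K$ with rows indexed by $[M]\times[C]$ and columns indexed by $\Gr$,
we denote the map \eqref{eq:layer} by $T_{K,b}$.
We say that $K$ \emph{splits into $k$ pieces} if it is a sum of $k$ matrices of rank at most one
with pairwise disjoint supports.

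\begin{lemma}\label{lem:pieces}
If $K$ splits into $k$ pieces, then $T_{K,b}$ is a convolutional layer with $k$ filters, and
\[
  \|T_{K,b}\|_{\conv}\le\|b\|_0+\|K\|_0+\min\{\|K\|_0,\,k\}.
\]
\end{lemma}

\begin{proof}
Write the $r$-th piece as $c_r(a_r^*)^\top$, taking both factors to be zero if the piece is zero.
This represents $T_{K,b}$ in the form \eqref{eq:def}.
A non-zero piece has $st$ non-zero entries, where $s=\|c_r\|_0\ge1$ and $t=\|a_r\|_0\ge1$,
and it costs $s+t\le st+1$.
As the supports are disjoint, the numbers $st$ add up to $\|K\|_0$,
and at most $\min\{\|K\|_0,k\}$ pieces are non-zero.
\end{proof}

It remains to define the functions to be approximated.
For $x\in\R^{[C]\times\Gr}$ and $g\in\Gr$, let $x^g:=(x_{i,gh})_{i,h}$ be the translate of $x$ by
$g^{-1}$, and let $\pi_gx:=(x_{i,g})_i\in\R^C$.
Thus $\pi_gx=\pi_1(x^g)$.

\begin{definition}
A map $F:\R^{[C]\times\Gr}\to\R^{[M]\times\Gr}$ is \emph{translation equivariant} if
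$F(x^g)=F(x)^g$ for all $x$ and $g$.
Its \emph{components} are $F_g:=\pi_g\circ F$.
A set $\Omega\subset\R^{[C]\times\Gr}$ is \emph{$\Gr$-invariant} if $x^g\in\Omega$ for all
$x\in\Omega$ and $g\in\Gr$.
\end{definition}

\section{Approximation rates for translation equivariant functions}\label{sec:rates}

\subsection{The transference principle}

For a vector-valued function $f$, we write $\|f\|_{L^p(\Omega)}$ for the $L^p$ (quasi-)norm of
$x\mapsto\|f(x)\|_{\ell^p}$ with respect to Lebesgue measure on $\Omega$.
We set $|\Gr|^{1/\infty}:=1$.
The case $k=N_1C_0$ of the following theorem contains \cite[Theorem~4.1]{PV} in full.

\begin{theorem}\label{thm:main}
Let $p\in(0,\infty]$ and $\eps\ge0$, let $\varrho:\R\to\R$ be measurable,
and let $\Omega\subset\R^{[C_0]\times\Gr}$ be measurable and $\Gr$-invariant.
Suppose that $F:\R^{[C_0]\times\Gr}\to\R^{[N_L]\times\Gr}$ is measurable and translation
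equivariant, and that an FNN $\Phi$ of architecture $(C_0|\Gr|,N_1,\dots,N_L)$ satisfies
$\|F_1-R_\varrho(\Phi)\|_{L^p(\Omega)}\le\eps$.

Then, for each $k\in\{N_1C_0,\,|\Gr|\}$, there is a CNN $\Psi$ with channel counts
$(C_0,N_1,\dots,N_L)$ and filter counts $(k,1,\dots,1)$ such that
\[
  \|F-R_\varrho(\Psi)\|_{L^p(\Omega)}\le|\Gr|^{1/p}\,\eps
  \qquad\text{and}\qquad
  W_{\conv}(\Psi)\le W(\Phi)+\min\{W(\Phi),\,k+L-1\}\le2\,W(\Phi).
\]
\end{theorem}

\begin{rem*}
1) The network $\Psi$ constructed below depends only on $\Phi$ and $k$.
In particular, it is independent of $\varrho$ even if some layer of $\Phi$ vanishes,
a case excluded from the corresponding remark in \cite{PV}.

2) Every piece used below lies in a single row or column, so one of its two factors can be taken
to be a standard basis vector or zero.
Hence, if the weights of $\Phi$ belong to a set $\Lambda\subset\R$, then the filters, coefficients
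and biases of $\Psi$ can be chosen with entries in $\Lambda\cup\{0,1\}$.

3) At no depth can the factor $2$ be replaced by a smaller constant.
Let $\varrho$ be the ReLU, let $C_0$ and all $N_\ell$ equal $1$, and take $V_1x=x_{1,1}$ and
$V_\ell=\mathrm{id}$ for $\ell\ge2$.
Then $W(\Phi)=L$.
A CNN with $(R_\varrho(\Psi))_1=R_\varrho(\Phi)$ almost everywhere has no constant layer.
Each of its $L$ layers thus needs a non-zero filter and a non-zero coefficient,
so that $W_{\conv}(\Psi)\ge2L$.
\end{rem*}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi=(V_1,\dots,V_L)$.
Define matrices $K^\ell$ and vectors $b^\ell$ by
\[
  (V_1x)_j=b^1_j+\sum_{i,h}K^1_{(j,i),h}\,x_{i,h}
  \qquad\text{and}\qquad
  (V_\ell\, y)_j=b^\ell_j+\sum_iK^\ell_{(j,i),1}\,y_i\quad(\ell\ge2),
\]
where for $\ell\ge2$ the columns of $K^\ell$ with index $h\ne1$ are zero.
Put $T_\ell:=T_{K^\ell,b^\ell}$ and $\Psi:=(T_1,\dots,T_L)$.
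The matrix $K^1$ splits into its $N_1C_0$ rows, and also into its $|\Gr|$ columns,
while each later $K^\ell$ is a single piece.
Since $\|b^\ell\|_0+\|K^\ell\|_0=\|V_\ell\|_0$, Lemma~\ref{lem:pieces} gives the asserted filter
counts and, after summing over $\ell$, the bound on $W_{\conv}(\Psi)$.

By \eqref{eq:layer}, we have $\pi_g(T_1x)=V_1(x^g)$ and $\pi_g\circ T_\ell=V_\ell\circ\pi_g$ for
$\ell\ge2$.
As $\pi_g$ also commutes with $\varrho$, it follows that
$\pi_g\bigl(R_\varrho(\Psi)(x)\bigr)=R_\varrho(\Phi)(x^g)$.
Equivariance gives $F_g(x)=\pi_1\bigl(F(x)^g\bigr)=F_1(x^g)$.
Therefore,
\[
  \bigl(F-R_\varrho(\Psi)\bigr)_g(x)=\bigl(F_1-R_\varrho(\Phi)\bigr)(x^g)
  \qquad\text{for all $x$ and $g$.}
\]

The map $x\mapsto x^g$ permutes coordinates, so it preserves Lebesgue measure.
It maps $\Omega$ onto $\Omega$, because its inverse is $x\mapsto x^{g^{-1}}$.
Hence each of the $|\Gr|$ components of $F-R_\varrho(\Psi)$ has $L^p(\Omega)$ norm at most $\eps$.
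Adding their $p$-th powers, or taking their maximum if $p=\infty$, completes the proof.
\end{proof}

Formula \eqref{eq:layer} also yields the converse statement \cite[Remark~4.2]{PV}.

\begin{remark}\label{rem:converse}
Let $\Psi=(T_1,\dots,T_L)$ be a CNN with channel counts $(C_0,\dots,C_L)$.
Then $\Phi:=(T_1,\dots,T_{L-1},\pi_1\circ T_L)$ is an FNN of architecture
$(C_0|\Gr|,\dots,C_{L-1}|\Gr|,C_L)$ with $R_\varrho(\Phi)=(R_\varrho(\Psi))_1$.
For every measurable $F$, it satisfies
\[
  \|F_1-R_\varrho(\Phi)\|_{L^p(\Omega)}\le\|F-R_\varrho(\Psi)\|_{L^p(\Omega)}
  \qquad\text{and}\qquad
  W(\Phi)\le|\Gr|^2\,W_{\conv}(\Psi).
\]
The first inequality holds because components are discarded.
For the second, take a cheapest representation of a layer $T$.
In \eqref{eq:layer}, each entry of $K$ and of $b$ occurs once for every $g$, so
\[
  \|T\|_0=|\Gr|\,\bigl(\|b\|_0+\|K\|_0\bigr)
  \le|\Gr|\,\Bigl(\|b\|_0+\sum_r\|c_r\|_0\,\|a_r\|_0\Bigr)
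  \le|\Gr|^2\,\|T\|_{\conv},
\]
using $\|a_r\|_0\le|\Gr|$.
Composing the last layer with $\pi_1$ only deletes rows.
\end{remark}

\subsection{Equivalence of approximation rates}

Fix $L$, and let $\varrho$, $p$ and $\Omega$ be as in Theorem~\ref{thm:main}.
Given a class $\mathcal{C}$ of measurable functions $\R^{[C_0]\times\Gr}\to\R^N$,
let $\mathcal{C}^{\mathrm{equi}}$ be the class of translation equivariant $F$ with
$F_1\in\mathcal{C}$.
Define
\[
  e_{\mathrm{FNN}}(W):=\sup_{f\in\mathcal{C}}\,\inf_{\Phi}\,\|f-R_\varrho(\Phi)\|_{L^p(\Omega)},
  \qquad
  e_{\mathrm{CNN}}(W):=\sup_{F\in\mathcal{C}^{\mathrm{equi}}}\,\inf_{\Psi}\,
                       \|F-R_\varrho(\Psi)\|_{L^p(\Omega)},
\]
where the infima run over FNNs and CNNs, respectively, with $L$ layers and at most $W$ weights.

\begin{proposition}
For every $W\in\N$ and $W':=\min\{2W,\,W+|\Gr|+L-1\}$, we have
\[
  e_{\mathrm{CNN}}(W')\le|\Gr|^{1/p}\,e_{\mathrm{FNN}}(W)
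  \qquad\text{and}\qquad
  e_{\mathrm{FNN}}(|\Gr|^2W)\le e_{\mathrm{CNN}}(W).
\]
\end{proposition}

\begin{proof}
The first estimate is Theorem~\ref{thm:main} with $k=|\Gr|$.
For the second, let $f\in\mathcal{C}$ and define $F$ by $F_g(x):=f(x^g)$.
Since $(x^g)^h=x^{gh}$, this map is translation equivariant, and $F_1=f$.
Now apply Remark~\ref{rem:converse}.
\end{proof}

In particular, for each $\gamma>0$, one of the two errors is $O(W^{-\gamma})$ as $W\to\infty$ if and
only if the other one is.
The same comparison holds for neurons and channels, by the architectures recorded in
Theorem~\ref{thm:main} and Remark~\ref{rem:converse}.

\begin{thebibliography}{99}

\bibitem{GLLCL}
J.~Guo, Y.~Li, W.~Lin, Y.~Chen, and J.~Li.
Network decoupling: from regular to depthwise separable convolutions.
arXiv:1808.05517, 2018.

\bibitem{JVZ}
M.~Jaderberg, A.~Vedaldi, and A.~Zisserman.
Speeding up convolutional neural networks with low rank expansions.
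arXiv:1405.3866, 2014.

\bibitem{JS}
S.~Jukna and I.~Sergeev.
Complexity of linear Boolean operators.
\emph{Found. Trends Theor. Comput. Sci.}, 9(1):1--123, 2013.

\bibitem{KS}
W.~Kumagai and A.~Sannai.
Universal approximation theorem for equivariant maps by group CNNs.
arXiv:2012.13882, 2020.

\bibitem{Lup}
O.~B. Lupanov.
On rectifier and switching-and-rectifier circuits (in Russian).
\emph{Dokl. Akad. Nauk SSSR}, 111(6):1171--1174, 1956.

\bibitem{PV}
P.~Petersen and F.~Voigtlaender.
Equivalence of approximation by convolutional neural networks and fully-connected networks.
\emph{Proc. Amer. Math. Soc.}, 148:1567--1581, 2020.
Statement numbers refer to arXiv:1809.00973.

\bibitem{Rav}
S.~Ravanbakhsh.
Universal equivariant multilayer perceptrons.
In \emph{Proc. ICML}, 2020. arXiv:2002.02912.

\bibitem{STC}
A.~Sannai, Y.~Takai, and M.~Cordonnier.
Decomposition of equivariant maps via invariant maps: application to universal approximation under
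symmetry.
arXiv:2409.16922, 2024.

\bibitem{SHLSD}
J.~W. Siegel, S.~Hordan, H.~Lawrence, A.~Syed, and N.~Dym.
Quantitative approximation rates for group equivariant learning.
arXiv:2602.20370, 2026.

\bibitem{Wu}
B.~Wu et al.
Shift: a zero FLOP, zero parameter alternative to spatial convolutions.
arXiv:1711.08141, 2017.

\bibitem{Yar}
D.~Yarotsky.
Universal approximations of invariant maps by neural networks.
\emph{Constr. Approx.}, 55:407--474, 2022. arXiv:1804.10306.

\bibitem{Zhou}
D.-X. Zhou.
Universality of deep convolutional neural networks.
\emph{Appl. Comput. Harmon. Anal.}, 48(2):787--794, 2020. arXiv:1805.10769.

\end{thebibliography}

\end{document}
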